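\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Stable multiple pulses and chaos in neural models]
{Stable multiple pulses and chaotic travelling waves in neural field models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2015 S. P. Hastings proved that a neural field with synaptic depression and
an exponential weight has two travelling pulses. He conjectured that the related
model of Pinto and Ermentrout has a richer family of travelling waves, like the
chaotic family of the FitzHugh--Nagumo equations, and he expected the extra waves
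to be unstable. We prove that such a family exists, that it contains infinitely
many stable waves, and that it is present in the depression model as well. The
firing rate is a general smooth function, and the weight is any even nonnegative
function with an exponential moment. Given $m$, there is an open set of
parameters, with slow recovery and a rest state near a knee of the nullcline, in
which each model has at least $m^{N-1}$ asymptotically stable pulses with $N$
spikes, for all $N$ at once. There is also a single speed at which the travelling
waves realize the full shift on $m$ symbols. No reduction to ordinary
differential equations is assumed, and there is no hypothesis on where the back
of a spike occurs.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the set of travelling waves of two standard models
of a layer of cortex. The first is the model of Pinto and Ermentrout \cite{pe},
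\begin{equation}\label{A}
u_t=-u-v+J*S(u),\qquad v_t=\e(u-\gamma v+\theta),
\end{equation}
with $\gamma\ge0$. The second is the model with synaptic depression which Faye
\cite{faye} obtained from equations of Kilpatrick and Bressloff \cite{kb},
\begin{equation}\label{D}
u_t=-u+J*\bigl((1-v)S(u)\bigr),\qquad v_t=\e\bigl(\theta(1-v)S(u)-v\bigr),
\end{equation}
with $\theta>0$. Here $*$ is convolution in $x\in\R$, $J$ is the synaptic weight,
$S$ is the firing rate, and $\e>0$ is small. In (\ref{A}) the parameter $\theta$
is a threshold: a translation of $u$ and $v$ removes it from the second equation
and replaces $S(u)$ by $S(u-\theta/(1+\gamma))$. In (\ref{D}), $1-v$ and $\theta$
are the quantities called $q$ and $\beta$ in \cite{faye,hastings}.

For $J=\frac b2e^{-b|x|}$ the travelling waves satisfy four ode's. In this case
Faye proved that (\ref{D}) has a stable fast pulse, under a hypothesis on the
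position of its back. Hastings \cite{hastings} removed the hypothesis from the
existence proof and found a slow pulse too. His shooting method does not allow
oscillations about the rest state, and he was unable to apply it to (\ref{A}),
where the eigenvalues can be complex. Recalling that complex eigenvalues lead to
chaos in the FitzHugh--Nagumo equations, he conjectured that (\ref{A}) has a
richer set of bounded waves than (\ref{D}). He added that the new waves are
probably unstable.

We show that (\ref{A}) does have the kind of chaos he had in mind, for general
$J$ and $S$. Two further conclusions go against his expectations. First, a single
network carries infinitely many asymptotically stable pulses. Any finite word in
$m$ letters can be written into the gaps between the spikes of one of them, and
small perturbations of that pulse decay. Second, all of this is equally true of
(\ref{D}).

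We next describe the closest earlier work. Fronts for the equation without
recovery go back to Ermentrout and McLeod \cite{emc}. Faye and Scheel \cite{fs}
constructed a single fast pulse for general kernels when both jumps stay away
from the knees of the nullcline. Single pulses of (\ref{A}) are obtained in
\cite{pjw,dyson2} for a Heaviside firing rate, and in \cite{dyson1} for certain
smooth rates and weights of exponential type. Troy and Shusterman \cite{ts}
studied, partly numerically, the multiple pulses which accompany complex
eigenvalues in the Heaviside case, and Bressloff \cite{br} gave a formal theory
of interacting pulses. We know of no earlier proof of multiple pulses or chaotic
waves for (\ref{A}) or (\ref{D}) with a smooth firing rate, even for the
exponential weight.

Our guide is the theory for the FitzHugh--Nagumo pde. There, pulses with
oscillating tails were found by Hastings \cite{h82}, and were constructed and
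shown to be stable near the knee by Carter, de Rijk and Sandstede \cite{cs,crs}.
Multiple pulses and their stability are obtained from such a pulse by homoclinic
bifurcation theory \cite{eff,ym,s98}. We use the same parameter regime. Those
proofs depend on a finite dimensional phase space, which is not available here.

The mechanism is easy to describe. Behind a spike, $u$ returns to rest through
damped oscillations of size $\sqrt\e$. The speed of a following front responds,
at this same order, to the value of $u$ just ahead of it. So this front can keep
pace with the leading one if it sits near a point where $u$ passes through its
resting value, and the position is stable if $u$ is increasing there. To prove
this we hold each front in place by modifying the nonlinearity, and solve the
modified problem by Schauder's theorem. A maximum principle then shows that the
modification is never in use. The same maximum principle gives stability,
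uniformly in the number of spikes.

\section{Statement of results}

Both models have the form $u_t=-u-\alpha v+J*F(u,v)$, $v_t=\e G(u,v)$, with
$\alpha=1$ in (\ref{A}) and $\alpha=0$ in (\ref{D}). A solution which depends
only on $z=x+ct$, with $c>0$, satisfies
\begin{equation}\label{tw}
cu'+u+\alpha v=J*F(u,v),\qquad cv'=\e G(u,v).
\end{equation}
Let $f=F-u-\alpha v$. Then $f_v<0$, and $f=0$ on the curve $v=h(u)$, where
$h(u)=S(u)-u$ for (\ref{A}) and $h(u)=1-u/S(u)$ for (\ref{D}). Our assumptions
are as follows.

\begin{condition}\label{c1}
$J$ is even and nonnegative, $\int J=1$, and $\int J(x)e^{\eta_0|x|}dx<\infty$
for some $\eta_0>0$.
\end{condition}

\begin{condition}
$S$ is positive and of class $C^3$, $S'>0$, and $S$ and its first three
derivatives are bounded.
\end{condition}

\begin{condition}
The only critical points of $h$ are a local minimum $u_*$, with $h''(u_*)>0$, and
a local maximum $u^*>u_*$.
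\end{condition}

We call $(u_*,v_*)=(u_*,h(u_*))$ the knee.

\begin{condition}\label{c4}
For some value $\theta=\theta_*$, the knee is the one and only constant solution.
\end{condition}

Since $G_u>0$ and $G_\theta>0$ at the knee, for $\theta$ near $\theta_*$ there is
a nearby rest state $(u_0,v_0)$, and $du_0/d\theta<0$. We keep $\theta$ in a
small neighborhood of $\theta_*$ and define
\begin{equation}\label{mu}
\delta=\sqrt{\e\,|f_v|\,G_u},\qquad \mu=-f_u(u_0,v_0)/\delta ,
\end{equation}
where $f_v$ and $G_u$ are evaluated at the knee with $\theta=\theta_*$. To leading
order $\mu$ is a positive multiple of $(\theta-\theta_*)/\sqrt\e$. For small
$\e$, the range $0<\mu<2$ corresponds to damped oscillations about the rest state.

A \emph{pulse} is a nonconstant solution of (\ref{tw}) which tends to $(u_0,v_0)$
as $z\to\pm\infty$. Fix a level $\ell>u_*$. A pulse has $N$ \emph{spikes} if
$u-\ell$ has exactly $2N$ zeros $Z_1<Z_1'<\dots<Z_N<Z_N'$, all simple. Let $k_j$
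be the number of points of $(Z_j',Z_{j+1})$ at which $v=v_0$ and $v'<0$. This
counts the small oscillations between two spikes, and we call $(k_j)$ the
\emph{itinerary}. The same definition applies to a solution with a doubly
infinite sequence of spikes.

\begin{theorem}\label{t1}
Suppose that (\ref{A}) or (\ref{D}) satisfies Conditions \ref{c1}--\ref{c4}. Then
there are $\ell>u_*$ and $c_2>c_1>0$ with the following property. For each
integer $m\ge1$ and each compact interval $\mathcal M\subset(0,2)$ there is an
$\e_0>0$ such that, if $0<\e<\e_0$ and $\mu\in\mathcal M$, then for every $N\ge1$
and every
\[
(k_1,\dots,k_{N-1})\in\{1,\dots,m\}^{N-1}
\]
there is a pulse with $N$ spikes, with this itinerary, and with speed in
$[c_1,c_2]$.
\end{theorem}

Note that $\e_0$ does not depend on $N$. The same is true in the next two
results.

\begin{theorem}\label{t2}
The number $\e_0$ and the pulses in Theorem \ref{t1} can be chosen so that every
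one of these pulses is asymptotically stable. That is, if the initial data differ
from the pulse by a sufficiently small element of $H^1(\R)\times H^1(\R)$, then
the difference between the solution and some translate of the travelling pulse
tends to zero exponentially in that space as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{t3}
For $\e$ and $\theta$ as in Theorem \ref{t1} there is a single speed
$c\in[c_1,c_2]$ such that every sequence in $\{1,\dots,m\}^{\mathbb Z}$ is the
itinerary of a bounded solution of (\ref{tw}). If $m\ge2$, translation in $z$ has
positive topological entropy on an invariant set of such solutions which is
compact for locally uniform convergence.
\end{theorem}

\begin{remark}\label{rem}
The conditions involve no wave speeds and can be checked by hand. For (\ref{A})
with $S=1/(1+e^{-au})$, they hold whenever $a>4$ and $\gamma<4/(a-4)$.

For (\ref{D}), take $S=1/(1+e^{20(\bar u-u)})$ and $\theta_*=5$. The rest state
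solves $u=S/(1+5S)$, and is unique because the right side has slope at most
$20/24$. The critical points of $h$ solve $20u(1-S)=1$, and the left side is
strictly log-concave for $u>0$. The conditions therefore hold when the rest state
has $S=(15-\sqrt{145})/40$, which gives $\bar u\approx0.18$. The example in
\cite{faye,hastings} has the same gain and the same $\theta$, with $\bar u=0.22$.
\end{remark}

\section{Proof of Theorem \ref{t1}}

\subsection{Preliminaries}

Let $\Sigma=\sup S$. We first regard the firing term as given.

\begin{proposition}\label{p1}
There is a compact rectangle $\Omega$, on which $0\le F\le\Sigma$, $F_u>0$,
$F_v\le0$, $G_u>0$ and $G_v\le0$, with the following property. If $\e$ is small,
$c>0$, and $r:\R\to[0,\Sigma]$ is measurable, then
\begin{equation}\label{input}
cu'+u+\alpha v=J*r,\qquad cv'=\e G(u,v)
\end{equation}
has a unique bounded solution, and its values lie in $\Omega$.
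\end{proposition}

\begin{proof}
For (\ref{D}) the first equation gives $0\le u\le\Sigma$. The second is then
linear in $v$, and gives $0\le v\le\theta\Sigma/(1+\theta\Sigma)<1$. For
(\ref{A}), eliminating $u$ gives
$(c\partial_z+m_1)(c\partial_z+m_2)v=\e(J*r+\theta)$, where $m_1,m_2>0$ and
$m_1m_2=\e(1+\gamma)$. Hence $|v|\le\Sigma+|\theta|$, and the first equation
bounds $u$.
\end{proof}

We may assume that the interior of $\Omega$ contains the part of the graph of $h$
where $v_*\le v\le h(u^*)$. Let $\Gamma=\max_\Omega F_u>1$. From now on
\emph{we translate the knee to the origin} and subtract a constant from $F$ and
$r$, so that $F(0,0)=0$. The equations keep their form, and $r$ takes values in
an interval $\mathcal R\ni0$ of length $\Sigma$. Let $V^*=h(u^*)$. We denote the
outer branches of $h(u)=V$ by $u_L(V)\le0$, for $V\ge0$, and $u_R(V)\ge u^*$, for
$V\le V^*$. By Condition \ref{c4}, $G(u,h(u))$ has the sign of $u$ when
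$\theta=\theta_*$.

We write $y^\pm=\max(\pm y,0)$, $\hat y(\nu)=\int y(z)e^{-\nu z}dz$, and
\[
K(z)=c^{-1}e^{-z/c}1_{z>0},\qquad Ty=K*J*y,\qquad
J_1(z)=\int_{-\infty}^zJ-1_{z>0}.
\]
Thus $K*$ inverts $c\partial_z+1$, $J_1$ is odd, and $J*y-y=J_1*y'$. Several
constants are now fixed, in the following order.

Choose $c_1$ so small that
\begin{equation}\label{cone}
\Sigma^2\|J-K*J\|_{L^1}<\int_0^{u_R(0)}f(u,0)\,du\qquad\text{when }c=c_1 .
\end{equation}
Choose $0<\eta<\eta_0/4$ with $\int|J_1|(e^{4\eta|z|}-1)\,dz\le c_1/2$. Since
$\hat J_1$ is imaginary on the imaginary axis,
\begin{equation}\label{strip}
|\Re\hat J_1(\nu)|\le c_1/2\quad(|\Re\nu|\le4\eta),\qquad
\hat J(\nu)\le1+c_1\nu/2\quad(0\le\nu\le4\eta).
\end{equation}
Now $Te^{\nu z}=\hat J(\nu)(1+c\nu)^{-1}e^{\nu z}$, so there are $s_*>1$ and
$k_*<1$ such that
\begin{equation}\label{contr}
s_*Te^{\nu z}\le k_*e^{\nu z}\qquad(\eta\le\nu\le3\eta,\ c\ge c_1).
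\end{equation}
Choose $c_2>c_1$ with $\Gamma\hat J(2\eta)/(1+2c_2\eta)\le1/3$. All speeds will
lie in $[c_1,c_2]$.

Choose $u^\flat\in(0,u^*)$ with $G(u^\flat,V^*)>0$ at $\theta=\theta_*$. Next let
$0<\kappa<\min(u^\flat,V^*)$ be so small that the square $|u|,|v|\le\kappa$ lies
in $\Omega$, $F_u\le s_*$ on this square, and
\begin{equation}\label{area}
\int_{u_L(V)}^{u_R(V)}f(u,V)\,du>0\qquad(0\le V\le\kappa).
\end{equation}
Further upper bounds on $\kappa$, depending only on the earlier constants, appear
in Lemmas \ref{red} and \ref{cycle}. Finally choose $v_1>0$ with $3v_1<\kappa$
and $u_L(3v_1)>-\kappa$, and $\ell\in(0,\kappa)$ with $h(\ell)<v_1$.

The nonlinearity will be modified by means of the increasing functions
\[
\Pi_\sigma u=u+\Bigl(1-\frac1{2\Gamma}\Bigr)
\bigl(\sigma^+(\ell-u)^+-\sigma^-(u-\ell)^+\bigr),\qquad-1\le\sigma\le1 .
\]
For $\sigma>0$ this pushes values below $\ell$ up towards $\ell$, and for
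$\sigma<0$ it pushes values above $\ell$ down. Other values are unchanged. Let
$f_\sigma(u,V)=F(\Pi_\sigma u,V)-u-\alpha V$, which is nondecreasing in $\sigma$.
As functions of $u$, $f_1$ decreases for $u\le\ell$ and $f_{-1}$ decreases for
$u\ge\ell$. Therefore
\begin{equation}\label{zeros}
\begin{gathered}
f_1(u,0)>0\ \text{ for }u<u_R(0),\\
u_L(V)\text{ is the only zero of }f_{-1}(\cdot,V)\text{ if }V\ge v_1 .
\end{gathered}
\end{equation}
The ``fast'' equation, with $\sigma$ and $V$ constant, is
\begin{equation}\label{fast}
c\phi'+\phi+\alpha V=J*F(\Pi_\sigma\phi,V).
\end{equation}

We need five lemmas, whose proofs are in the appendices. The first three concern
the fast equation. They use the weighted norms
\[
\|y\|=\sup\frac{|y|}{\omega},\quad\text{where }
\omega(z)=e^{\eta z}+e^{3\eta z},\qquad |y|_*=\sup e^{-2\eta z}|y(z)| .
\]

\begin{lemma}\label{mp}
Let $0\le s(z)\le\Gamma$ and let $I$ be a compact interval.

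\emph{(i)} Suppose that $q\ge0$, $\|q\|<\infty$, $q\le T(sq)+\rho\omega$, and
$s\le s_*$ at each point outside $I$ where $q>0$. Then
$(1-k_*)\|q\|\le\Gamma\sup_I(q/\omega)+\rho$.

\emph{(ii)} If $s>0$, and $y\ge0$ is continuous with $y\ge T(sy)$, then $y>0$ or
$y\equiv0$.

Suppose now that $s>0$, that $s\le s_*$ outside $I$, and that $P=T(sP)$ has a
bounded positive solution $P$.

\emph{(iii)} If $Q$ is continuous and positive somewhere, $\|Q\|<\infty$, and
$Q\le T(sQ)$, then $Q$ is a multiple of $P$.

\emph{(iv)} If $\Re\lambda\ge0$, $0<\|p\|<\infty$ and
$cp'+(1+\lambda)p=J*(sp)$, then $\lambda=0$ and $p$ is a multiple of $P$.
\end{lemma}

\begin{lemma}\label{energy}
Let $\phi$ solve (\ref{fast}), with $(\phi,V)$ in $\Omega$. Then
$f_\sigma(\inf\phi,V)\le0\le f_\sigma(\sup\phi,V)$, and every limit point of
$\phi$ at $\pm\infty$ is a zero of $f_\sigma(\cdot,V)$. If $\phi$ is not constant
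and $\phi_\pm$ are limit points at $\pm\infty$, then
$\int_{\phi_-}^{\phi_+}f_\sigma(u,V)\,du>0$.
\end{lemma}

\begin{lemma}\label{slide}
Let $\Phi(z,u)$, $a_-\le u\le a_+$, be bounded and nondecreasing in $z$, with
$\Phi(z,a_+)\le a_+$. Suppose that its difference quotients in $u$ lie between a
positive constant and $\Gamma$, and are at most $s_*$ near $(-\infty,a_-)$ and
near $(\infty,a_+)$. Let $\phi$ and $\psi$ be solutions of
$\phi=T\Phi(\cdot,\phi)$ with values in $[a_-,a_+]$ and limits $a_\pm$ at
$\pm\infty$, and suppose that $\|(\psi(\cdot+t)-\phi)^-\|<\infty$ for all $t>0$.
Then either $\psi(\cdot+t)>\phi$ for all $t>0$, or $\psi(\cdot+t)\equiv\phi$ for
some $t>0$. If $\psi=\phi$, then $\phi'>0$.
\end{lemma}

The other two lemmas describe the passage near the knee. The first says that the
nonlocal equation is almost an ode there.

\begin{lemma}\label{red}
There is a $C$ such that the following holds for all small $\kappa$ and $\e$. Let
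$(u,v)$ be the bounded solution of (\ref{input}), and suppose that
$|u|,|v|\le\kappa$ and $r=F(u,v)$ on $(z-d,z+d)$. Then at $z$,
\begin{equation}\label{ode}
|cu'-f(u,v)|\le C\bigl((|u|+|v|+\e)|f(u,v)|+\e|G(u,v)|+e^{-2\eta d}\bigr).
\end{equation}
\end{lemma}

With $A=\frac12f_{uu}(0,0)>0$, the natural variables near the knee are
\[
X=A(u-u_0)/\delta,\qquad Y=A|f_v(0,0)|(v-v_0)/\delta^2,\qquad
\tau=\delta z/c+\text{const},
\]
and the limiting system is
\begin{equation}\label{inner}
\dot X=-\mu X+X^2-Y,\qquad\dot Y=X .
\end{equation}

\begin{lemma}\label{orbit}
Let $0<\mu<2$. Up to translation, (\ref{inner}) has exactly one solution
$(X_*,Y_*)$ such that $X_*<0$, $Y_*\to\infty$ and $X_*^2=O(Y_*)$ as
$\tau\to-\infty$. It spirals into the origin as $\tau\to\infty$. The function
$Y_*$ has negative derivative up to its first zero, and the zeros of $X_*$ and
$Y_*$ are simple and interlace.
\end{lemma}

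Let $M$ exceed all values of $Y_*$ after its first zero, and translate so that
$Y_*(0)=M$. Around the $k$th local minimum of $Y_*$ choose a compact interval
$I_k\subset(0,\infty)$ on which
\begin{equation}\label{Ik}
\dot X_*>0,\qquad Y_*<0 .
\end{equation}
Then $X_*<0$ at the left end of $I_k$ and $X_*>0$ at the right end, and $Y_*$
decreases through zero exactly $k$ times before $I_k$.

It is enough to prove the theorems for large $n$ along any sequence
$(\e_n,\theta_n)$ with $\e_n\to0$ and $\mu_n\to\mu\in(0,2)$. We fix such a
sequence, use the limit $\mu$ in (\ref{inner}), and drop the index $n$. Then
$\theta-\theta_*$ and $u_0$ are $O(\delta)$, and $v_0=O(\e)$. Let
\[
R=(\log\e)^2,
\]
so that $\delta R^2\to0$ while $e^{-\eta R}$ is smaller than any power of $\e$.
The letter $C$ denotes positive constants independent of $n$, and $a\asymp b$
means that $a/b$ lies between two such constants.

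\subsection{A modified problem}

Fix a word $(k_1,\dots,k_{N-1})$. The unknowns are a measurable function
$r:\R\to\mathcal R$ with $|r-F(u_0,v_0)|_*\le\Sigma$, and numbers
\[
c\in[c_1,c_2],\qquad t_j\in[\delta^{-1},\e^{-2}],\qquad\tau_j\in I_{k_j}
\qquad(1\le j<N).
\]
With the weak-$*$ topology of $L^\infty$ for $r$, they form a compact convex
metrizable set. Let $(u,v)$ be the bounded solution of (\ref{input}), and put
\[
Z_1=0,\qquad E_j=Z_j+t_j,\qquad Z_{j+1}=E_j+c\tau_j/\delta,\qquad
Z_{N+1}=\infty .
\]
Define $\sigma(z)=-1$ for $z<0$, and for $Z_j\le z<Z_{j+1}$,
\[
\sigma(z)=\Bigl(1-\frac{z-Z_j}R\Bigr)^+
-\min\Bigl\{1,\Bigl(\frac1R\int_{Z_j}^zu^--1\Bigr)^+\Bigr\}.
\]
Thus $\sigma$ jumps to $1$ at $Z_j$, which forces a spike. It then falls slowly
to $0$. After $u$ has been negative for a while it falls to $-1$, which prevents
another spike before $Z_{j+1}$. Between the jumps, $|\sigma'|\le C/R$.

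Now map $r$ to $F(\Pi_\sigma u,v)$, and map $c$, $t_j$, $\tau_j$ to the points of
their intervals which are nearest to
\[
c+u(0)-\ell,\qquad t_j+Y(E_j)-M,\qquad\tau_j+\ell-u(Z_{j+1}).
\]
This map is continuous, because convergence of the unknowns implies locally
uniform convergence of $(u,v)$ and convergence of $\sigma$ almost everywhere.

We check that the bound on $r$ is preserved. The equations in the proof of
Proposition \ref{p1} show that $|u-u_0|_*$ and $|v-v_0|_*$ are finite. Using
$G_v\le0$ and (\ref{contr}), we then get
\begin{equation}\label{lead}
|v-v_0|_*\le C\e,\qquad|u-u_0|_*\le k_*\Sigma/s_*+C\e .
\end{equation}
Also $|F(\Pi_{-1}u,v_0)-F(u_0,v_0)|\le s_*|u-u_0|$. For $u>u_0$ this holds
because the slope is at most $s_*$, and for $u<u_0$ because $F_u>0$ and
$f(u,v_0)>0$. So for $z<0$ the new $r$ differs from $F(u_0,v_0)$ by at most
$(k_*\Sigma+C\e)e^{2\eta z}$. For $z\ge0$ the bound is automatic.

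By the Schauder--Tychonoff theorem there is a fixed point. It satisfies
(\ref{input}) with $r=F(\Pi_\sigma u,v)$, and the following implications.
\begin{enumerate}
\item[(P1)] If $u(0)<\ell$ then $c=c_1$. If $u(0)>\ell$ then $c=c_2$.
\item[(P2)] If $Y(E_j)<M$ then $t_j=\delta^{-1}$. If $Y(E_j)>M$ then
$t_j=\e^{-2}$.
\item[(P3)] If $u(Z_{j+1})>\ell$ then $\tau_j$ is the left end of $I_{k_j}$. If
$u(Z_{j+1})<\ell$ then it is the right end.
\end{enumerate}

In all that follows the word, the fixed point and the index $j$ may depend on $n$
in an arbitrary way, and we pass freely to subsequences. \emph{The conclusions are
therefore uniform over all words, fixed points and indices.}

Given points $z_n$, a subsequence of $(u,v)(z_n+\cdot)$ converges in $C^1_{loc}$
to a pair $(\phi,V)$ with $V$ constant. We call $\phi$ a \emph{profile} at $z_n$,
and $V$ its level. If the distance from $z_n$ to the points $Z_i$ tends to
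infinity, then $\phi$ solves (\ref{fast}) with the limiting values of $c$ and
$\sigma$. A \emph{back} is a solution of (\ref{fast}), with $\sigma=0$ and
$\kappa<V\le V^*$, which goes from $u_R(V)$ at $-\infty$ to $u_L(V)$ at $\infty$.

\subsection{From one spike to the next}

\begin{lemma}\label{cycle}
There are $C_0$ and $R_0$ such that for large $n$ and every $j$,
\begin{equation}\label{H}
\sigma=-1,\quad|u|\le C_0(\delta+e^{2\eta(z-Z_j)}),\quad|v|\le C_0\e R
\qquad\text{on }[Z_j-4R,Z_j),
\end{equation}
and the following statements hold.

\emph{(a)} A profile at $Z_j$ has level $0$ and satisfies
\begin{equation}\label{front}
\phi=TF(\Pi_{\operatorname{sgn}z}\phi,0),\qquad|\phi|_*<\infty,\qquad
\phi'>0,\qquad\phi(\infty)=u_R(0).
\end{equation}
It is determined by the limiting value of $c$.

\emph{(b)} There is a point $B_j$, with $B_j-Z_j\asymp1/\e$, at which every
profile is a back. On $[Z_j+R_0,B_j]$ we have $u\ge u^\flat$ and $v'\ge\e/C$. On
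$[Z_j+R,Z_j+5R]$, $(u,v)\to(u_R(0),0)$ uniformly.

\emph{(c)} At distance more than $R_0$ from all the $Z_i$ and $B_i$ we have
$F_u(u,v)\le s_*$, and also $u\le\ell/2$ except in the intervals $(Z_i,B_i)$.

\emph{(d)} With a suitable definition of $E_N$, we have $B_j<E_j\le Z_j+C/\e$ and
$Y>M$ on $[B_j,E_j)$. As a function of $\tau=\delta(z-E_j)/c$, the difference
$(X,Y)-(X_*,Y_*)$ tends to zero with its first derivative, uniformly for
$E_j\le z\le Z_{j+1}-3R/4$. Finally, $(u,v)\to(u_0,v_0)$ exponentially as
$z\to\pm\infty$.
\end{lemma}

\begin{proof}
For $j=1$, (\ref{H}) follows from (\ref{lead}), as do the assertions about $z<0$.
We assume (\ref{H}) for some $j$, follow the solution to $Z_{j+1}$, and obtain
(\ref{H}) for $j+1$ with a constant which does not depend on $C_0$. Since the
argument is uniform in $j$, the lemma follows by induction.

\emph{Step 1: the front.} The first two properties in (\ref{front}) follow from
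(\ref{H}). Comparison with constants gives
\[
f_{-1}(\inf\phi,0)\le0\le f_1(\sup\phi,0),\qquad
f_1\bigl(\liminf_{z\to\infty}\phi,0\bigr)\le0 .
\]
Hence $0\le\phi\le u_R(0)$, and $\phi(\infty)=u_R(0)$ by (\ref{zeros}). Lemma
\ref{slide} gives $\phi'>0$. Let $\psi$ be another solution of (\ref{front}) with
the same $c$. If $\psi(\cdot+t)\equiv\phi$ with $t>0$, subtracting the equations
gives $\Pi_1\phi=\Pi_{-1}\phi$ on $(-t,0)$. Then $\phi\equiv\ell$ there, which is
false. So $\psi\ge\phi$ by Lemma \ref{slide}, and $\psi=\phi$ by symmetry. This
proves (a).

\emph{Step 2: the right branch.} Choose $z_0=Z_j+O(1)$ at which the front has
passed $u^*$. Let $B_j$ be the first later point where $u=u^\flat$, or
$Z_{j+1}-R$ if that comes first. On $[z_0,B_j]$ we have $v\le V^*+o(1)$.
Otherwise there would be a profile $\phi\ge u^\flat$ at a level $V>V^*$, where
$f(\cdot,V)$ has no positive zero, contrary to Lemma \ref{energy}. By the choice
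of $u^\flat$, $v'\ge\e/C$ on $[z_0,B_j]$. Thus $B_j-Z_j=O(1/\e)$.

Consider a profile at points $z_n\le B_j$ with $z_n-Z_j\to\infty$. It has
$0\le V\le V^*$ and $\sigma\ge0$, with $\sigma=0$ if $V>0$. Suppose that
$\phi(-\infty)=u_R(V)$. Then by Lemma \ref{energy} and (\ref{area}), $\phi$ is
either constant or a back.

In fact $\phi(-\infty)=u_R(V)$ always holds. This is clear if $V=V^*$, since then
$u^*$ is the only zero in $u\ge u^\flat$. If $V<V^*$ and the claim fails, then
$\phi(-\infty)<u^*$, and the first point $z'>z_0$ where $u=u^*$ satisfies
$z_n-z'\to\infty$. Also $z'-Z_j\to\infty$ by (a). A profile at $z'$ has level at
most $V$, starts on the right branch, and is not constant. So it is a back, and
$u$ reaches $u^\flat$ within a bounded distance of $z'$. This contradicts
$z_n\le B_j$.

\emph{Step 3: the left branch.} Suppose that $B_j<Z_{j+1}-R$. Then a profile at
$B_j$ is a back, say with level $V_b$. Choose $z_1=B_j+O(1)$ from which point on
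this back is negative. Let $z_2$ be the first later point where $u=0$ or $v=v_1$,
or $Z_{j+1}-R$ if that comes first. A profile at $z_n\le z_2$, with
$z_n-z_1\to\infty$, has $\sigma\le0$ and starts from $u_L(V)$. We claim that it
is constant.

By Lemma \ref{energy}, the integral in (\ref{area}) is negative at $V_b$. Hence
$\int_{u_L(V_b)}^wf_\sigma(u,V_b)\,du\le0$ for all $w$ and all $\sigma\le0$. This
proves the claim when $z_n-B_j=o(1/\e)$, for then $V=V_b$. It follows that
$\sigma=-1$ beyond $B_j+CR$, and the rest of the claim is given by (\ref{zeros})
and Lemma \ref{energy}. So away from the back we have $u=u_L(v)+o(1)$ and
$v'\le-\e/C$, up to $z_2$. In particular $z_2-Z_j=O(1/\e)$.

On the stretch described in Steps 2 and 3, $v\ge\delta/C$ for
$z\ge Z_j+\delta^{-1}$, and so $Y>M$. Since the stretch has length $O(1/\e)$,
(P2) shows that it does not contain $E_j$, if $j<N$. As $E_j<Z_{j+1}-R$, neither
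step was cut short at $Z_{j+1}-R$. Thus $v(z_2)=v_1$, and (b) is proved.

\emph{Step 4: the knee.} Let $z_3\le\infty$ be the first point after $z_2$ where
$(u,v)$ leaves $(-\kappa,\ell)\times(-\kappa,\kappa)$, or $Z_{j+1}$ if that comes
first. From the point on the left branch where $v=3v_1$, up to $z_3$, the
solution lies in this rectangle and $r=F(u,v)$. So (\ref{ode}) applies. In this
step we stay between the point where $v=2v_1$ and $z_3-R/2$. There the last term
of (\ref{ode}) is smaller than any power of $\e$.

The solution starts inside the wedge
\[
u<0,\qquad\tfrac12h(u)\le v\le2h(u),\qquad M_1\e\le v\le2v_1 .
\]
If $\kappa$ is small and $M_1$ is large, then in the wedge $v\asymp u^2$,
$G\asymp u$, $X\asymp-\sqrt Y$ and $Y>M$. On either curved side $|f|\asymp u^2$.
By (\ref{ode}), $u'$ has the sign of $f$ there, and
$|h'(u)u'|\ge|u|^3/C>2|v'|$. Hence the solution can leave the wedge only through
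$v=M_1\e$. While it is inside, $(\sqrt v)'\asymp-\e$, so it stays for a distance
$O(1/\e)$.

Suppose that it reaches $v=M_1\e$. On bounded sets of $(X,Y)$, (\ref{ode}) and
Taylor's formula show that (\ref{inner}) holds with errors
\begin{equation}\label{err}
o(1)(|X|+|Y|)+O(\delta^{-2}e^{-2\eta d}).
\end{equation}
Measure $\tau$ from the exit point. The bounds in the wedge show that $(X,Y)$ is
locally bounded for $\tau\le0$, and that any limit satisfies the conditions of
Lemma \ref{orbit}. So $(X,Y)$ converges to a translate of $(X_*,Y_*)$. Because
the origin is linearly stable, the convergence is uniform from the exit point up
to $z_3-R/2$. If $z_3=\infty$, (\ref{err}) also gives exponential decay of
$(X,Y)$.

\emph{Step 5: the next front.} Suppose that $z_3<\infty$, and for the moment move
it to $z=0$. Whether or not the solution has left the wedge, at $z=-R/2$ we have
$u\le C\delta$ and $-C\e\le v\le2v_1$. So $v\ge-C\e R$ on $[-R/2,0]$. At points
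of this interval where $u\ge0$, (\ref{ode}) gives
\begin{equation}\label{ric}
u'\le C(u^2+e^{2\eta z})+C'\e R ,
\end{equation}
with $C$ independent of $\kappa$. Compare $u$ with
$C_1(\delta+\e R(z+R)+e^{2\eta z})$. At a first contact $u\le\kappa$, and so
$u^2\le o(\e R)+2\kappa C_1e^{2\eta z}$. If $2C\kappa<\eta$ and $C_1$ is large,
(\ref{ric}) makes such a contact impossible. Therefore
\begin{equation}\label{bar}
u\le2C_1(\delta+e^{2\eta z})\qquad\text{on }[-R/2,0].
\end{equation}

A profile at $z_3$ thus has $0\le V\le2v_1$ and $|\phi^+|_*<\infty$. Also
$f_{-1}(\inf\phi,V)\le0$, so $\phi\ge u_L(V)>-\kappa$. Hence either
$z_3=Z_{j+1}$ or $u(z_3)=\ell$. In the second case let
$D=\lim(Z_{j+1}-z_3)\in[0,\infty]$. Since
$F(\Pi_{-1}\phi,V)-\alpha V\le s_*\phi^+$, we have
$\phi^+\le T(s_*\phi^++\Sigma1_{z>D})$. Then (\ref{contr}) gives
\[
\ell\le|\phi^+|_*\le\Sigma e^{-2\eta D}/(1-k_*).
\]
So $Z_{j+1}-z_3$ is bounded by a constant independent of $C_0$, and $z_3=\infty$
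when $j=N$.

For $j<N$ we now know that $E_j<z_3-R$. Between $Z_j+\delta^{-1}$ and $z_3-R/2$,
$Y$ is greater than $M$ on an initial interval of length $O(1/\e)$, and is less
than $M$ beyond its end. By (P2), $E_j$ is the end of this interval and
$Y(E_j)=M$. We define $E_N$ by the same property. Step 4 now gives (d).

In particular $u=O(\delta)$ and $v=O(\e)$ on $[Z_{j+1}-4R,z_3-R/2]$. Then
$|v|\le C\e R$ up to $Z_{j+1}$, and (\ref{ric}) and (\ref{bar}) hold for $-u$ as
well. This gives (\ref{H}) for $j+1$, with a constant determined by $(X_*,Y_*)$
and the constants already fixed. Finally, (c) follows from Steps 2--5, since
$F_u\le1$ on the outer branches and $F_u\le s_*$ when $|u|,|v|\le\kappa$.
\end{proof}

\subsection{Two comparison lemmas}

The next two lemmas are used for both existence and stability. In them the origin
is placed near one of the points $Z_j$ or $B_j$. Let
\[
Ly=cy'+y-J*(sy),
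\]
where $s$ depends on $n$ and $0\le s\le\Gamma$. We assume that $s\le s_*$ on
$[z_*,R]\setminus I$, for a fixed compact interval $I$ and some $z_*\le-R$.

\begin{lemma}\label{key}
Let $n$ be large and $\rho\ge\e$. Let $y\in C^1(\R)$ satisfy
$|y|\le\e^{-2}(1+e^{2\eta z})$ and
\[
y\ge0\ \text{ on }[z_*-R,z_*],\qquad
Ly\ge\e^2-\rho\omega\ \text{ on }[z_*,\infty).
\]

\emph{(a)} Then $y\ge-C(\rho+\max_Iy^-)\omega$ on $[z_*,\infty)$.

\emph{(b)} Suppose also that $s\to s_\infty>0$ locally uniformly, that the limit
equation $P=T(s_\infty P)$ has a bounded positive solution, and that
$|y(0)|\le\rho$. Then $y\ge-C\rho\omega$ on $[z_*,\infty)$, and for each fixed
$z<0$,
\[
y(z)\le C(z)\rho,\qquad\int_z^0Ly\le C(z)\rho .
\]
The constants do not depend on $y$ or $\rho$.
\end{lemma}

\begin{proof}
Let $q=y^-1_{z\ge z_*}$ and $\tilde s=s1_{[z_*,R]}$. For $z\ge z_*$, the part of
$J*(sy)$ which comes from the left of $z_*-R$ is $O(\e^{-2}e^{-\eta R})$. The
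part from the right of $R$ is $O(\e^{-2}e^{-\eta R})\omega$, because
$e^{2\eta z}\le e^{-\eta R}\omega$ there. Hence
\begin{equation}\label{ineq}
cy'+y\ge-J*(\tilde sq)-2\rho\omega\qquad(z\ge z_*).
\end{equation}
Integrating from $z_*$ gives $q\le T(\tilde sq)+2\rho\omega$, and (a) follows
from Lemma \ref{mp}(i).

If the first claim in (b) fails, then $\rho/\|q\|\to0$ along a subsequence.
Divide $y$ by $\|q\|$. The functions $T(\tilde sq)$ and their derivatives are now
bounded by $C\omega$, so we may assume that they converge locally uniformly to
some $Q\ge0$. With $\bar q=\limsup q$, Fatou's lemma gives
\[
\bar q\le Q\le T(s_\infty\bar q)\le T(s_\infty Q).
\]
By (a), $Q\not\equiv0$. So $Q$ is a positive multiple of $P$, by Lemma
\ref{mp}(iii). Then $Q=T(s_\infty Q)$, and hence $\bar q=Q$ almost everywhere.
But $y(0)\to0$, so (\ref{ineq}) implies $\bar q(z)\le Cz$ on $[0,1]$. This is a
contradiction.

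It follows that $y$, $Ly$ and $J*(sy)$ are bounded below by $-C\rho$ on $[z,0]$.
The two upper bounds now come from the identity
\[
y(0)=e^{z/c}y(z)+\frac1c\int_z^0e^{\zeta/c}\bigl(Ly+J*(sy)\bigr)\,d\zeta .
\qedhere
\]
\end{proof}

The next lemma is where we use the fact that a front starts from the knee, so
that $s$ is close to $1$ ahead of it.

\begin{lemma}\label{ahead}
Let $s$ be as in Lemma \ref{key}(b), with $z_*=-R$, and suppose that
$s\ge1-C(\delta+e^{2\eta z})$ for $z\ge-2R$. Let $a_1\in[\e^{3/2},1]$,
$a_2\in[0,1]$ and $y\in C^1(\R)$ depend on $n$. Suppose that
$|y|\le C\e^{-1}(1+e^{2\eta z})$, $y(0)=0$, and
\[
y\ge a_1\ \text{ on }[-2R,-R],\qquad
Ly\ge a_2P-a_1\e^{1/4}-o(1)\omega\ \text{ on }[-R,\infty).
\]
Then $a_1\to0$ and $a_2\to0$.
\end{lemma}

\begin{proof}
Let $\chi=e^{-2-z/R}$ for $z\ge-2R$, extended to a $C^1$ function with
$0<\chi\le2$. Since $J$ is even, for $z\ge-R$ we have
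$J*(s\chi)\ge(1-C\delta)\chi-Ce^{2\eta z}$. Because $\delta R\to0$,
\[
L\chi\le-1/(CR)+C\omega\qquad(z\ge-R).
\]
So for fixed $t\in(0,1]$ and large $n$,
\[
L(y-ta_1\chi)\ge a_2P+\e^2-Ct\omega ,
\]
and Lemma \ref{key}(b) applies to $y-ta_1\chi$ with $\rho=Ct$. Its upper bounds
give $a_2\int_{-1}^0P\le Ct$, and $y(z)\le C(z)t$ for each $z<0$. As $t$ is
arbitrary, $a_2\to0$ and $\limsup y(z)\le0$. Its lower bound, with $t=1$, gives
$y(z)\ge e^{-2}a_1-C\omega(z)$. Thus $\limsup a_1\le C\omega(z)$ for all $z<0$,
and we let $z\to-\infty$.
\end{proof}

\subsection{Removing the modification}

\begin{lemma}\label{level}
For large $n$, $u(Z_j)=\ell$ for every $j$.
\end{lemma}

\begin{proof}
Let $\phi$ be a profile at $Z_1=0$. If $c=c_2$, then (\ref{front}) gives
$|\phi|_*\le\frac13(|\phi|_*+\ell)$, so $\phi(0)\le\ell/2$. By (P1) this rules
out $u(0)>\ell$.

Suppose that $u(0)<\ell$, so that $c=c_1$. Since $\phi$ is increasing and
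$\phi(0)\le\ell$, we have $\Pi_{\operatorname{sgn}z}\phi\ge\phi$. With
$g=F(\phi,0)$, this gives $c\phi'\ge f(\phi,0)+J*g-g$. Multiply by $g'>0$ and
integrate as in the proof of Lemma \ref{energy}, to get
\[
c\int\phi'g'\ge\int_0^{u_R(0)}f(u,0)\,du .
\]
But (\ref{front}) gives $|c\phi'|\le\Sigma\|J-K*J\|_{L^1}$, and
$\int g'\le\Sigma$. This contradicts (\ref{cone}). Hence $u(0)=\ell$.

So $\phi(0)=\ell$ and $\phi=TF(\phi,0)$, and $P=\phi'$ satisfies
$P=T(F_u(\phi,0)P)$. By Lemma \ref{cycle}(a), the profile at $Z=Z_{j+1}$ is this
same $\phi$. Hence $u(\tilde Z)=\ell$ for some $\tilde Z=Z+o(1)$. We compare the
two fronts, setting
\[
\tilde u=u(\tilde Z+\cdot),\qquad y=\frac{\tilde u-u}\delta,\qquad
s=\int_0^1F_u\bigl(u+t(\tilde u-u),0\bigr)\,dt .
\]
By Lemma \ref{cycle}, $s$ satisfies the hypotheses of Lemma \ref{ahead}.

Suppose that $u(Z)<\ell$. Then $u<\ell$ on $[Z-4R,Z]$, and $\sigma\ge0$ on
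$[Z,Z+4R]$. So $r\ge F(u,v)$ within distance $4R$ of $Z$, while $r=F(u,v)$ within
distance $4R$ of $0$. In both places $|v|\le C\e R$. Subtract the two equations,
and estimate the contribution of more distant points as in Lemma \ref{key}. The
result is
\[
Ly\ge-C\e R/\delta-o(1)\omega\qquad\text{on }[-R,\infty).
\]
By (P3), $\tau_j$ is the right end of $I_{k_j}$, where $X_*>0$. So by Lemma
\ref{cycle}(d) and (\ref{lead}), $y$ exceeds a positive constant on $[-2R,-R]$.
This contradicts Lemma \ref{ahead} with $a_2=0$.

If $u(Z)>\ell$, then $r\le F(u,v)$ within distance $4R$ of $Z$, and
$X_*(\tau_j)<0$. The same argument applies to $-y$.
\end{proof}

It follows from Lemmas \ref{cycle} and \ref{level} that $u\ge\ell$ wherever
$\sigma>0$. Also $u\le\ell$ wherever $\sigma<0$, since $\sigma$ becomes negative
only at a distance at least $R/C$ beyond a back. Thus $\Pi_\sigma u=u$
everywhere, and \emph{$(u,v)$ is a pulse of (\ref{tw})}. It remains to count its
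spikes and oscillations.

From now on $s=F_u(u,v)$ in the operator $L$. Differentiation of (\ref{tw}) gives
\begin{equation}\label{der}
Lu'=-\cN v',\qquad\text{where }\cN w=\alpha w-J*(F_v(u,v)w).
\end{equation}
In both models $\cN$ preserves positivity, and $\cN1\ge1/C$.

\begin{lemma}\label{back}
Move the origin to $B_j$, and let $z_*$ be the new position of $Z_j+3R$. Then
\begin{equation}\label{bk}
-u'\ge\e/C\ \text{ on }[z_*-R,z_*],\qquad
\cN v'\ge\e/C-C\e e^{2\eta z}\ \text{ on }[z_*,\infty).
\end{equation}
Every profile at $B_j$ has $\phi'<0$.
\end{lemma}

\begin{proof}
The second inequality follows from Lemma \ref{cycle}(b) and $|v'|\le C\e$. Let
$y=-u'$, so that $y=T(sy)+K*\cN v'$. On $[z_*-2R,z_*+2R]$ the last term is at
least $\e/C$, and $s\le s_1$ for a constant $s_1<1$. Take $\nu>0$ small and
$s_2<1$ with $s_1Te^{\pm\nu z}\le s_2e^{\pm\nu z}$. For $\zeta\in[z_*-R,z_*]$,
the number $m_0=\sup_z y^-(z)/\cosh\nu(z-\zeta)$ then satisfies
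$m_0\le s_2m_0+Ce^{-\nu R}$. Hence $y(\zeta)\ge\e/C-Ce^{-\nu R}$, which is the
first inequality.

Lemma \ref{key}(a), with $\rho=C\e$, now gives $u'\le C\omega$ on $[z_*,\infty)$.
So $\phi'\le C\omega$. By Lemma \ref{energy}, $u_L(V)\le\phi\le u_R(V)$.
Therefore Lemma \ref{slide} applies to $-\phi$, with $\Phi(u)=\alpha V-F(-u,V)$,
and shows that $\phi'<0$.
\end{proof}

Thus $u-\ell$ has simple zeros at $Z_j$ and at a point $Z_j'=B_j+O(1)$, and no
others. By Lemma \ref{cycle}(d) and the choice of $I_{k_j}$, the zeros of $v-v_0$
in $[Z_j',Z_{j+1}-R]$ are simple, and $v'<0$ at exactly $k_j$ of them. On
$[Z_{j+1}-R,Z_{j+1}]$, (\ref{H}) gives
\[
Y\le Y_*(\tau_j)+o(1)+Ce^{2\eta(z-Z_{j+1})}.
\]
By (\ref{Ik}), $v<v_0$ there except within a bounded distance of $Z_{j+1}$, where
$cv'/\e\to G(\phi,0)>0$. So the itinerary is $(k_1,\dots,k_{N-1})$, and Theorem
\ref{t1} is proved.

\section{Proofs of Theorems \ref{t2} and \ref{t3}}

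\subsection{Stability}

Let $(u,v)$ be one of the pulses just constructed. In the moving frame the
linearization is
\[
\cL(p,w)=\bigl(-Lp-\cN w,\ -cw'+\e G_up+\e G_vw\bigr),
\]
acting in $L^2\times L^2$ with domain $H^1\times H^1$. Its kernel contains
$(u',v')$. Let $\cL_0$ be the corresponding operator at the rest state, and let
$s_0=F_u(u_0,v_0)<1$. On multiples of $e^{\nu z}$, $\lambda-\cL_0$ acts as a
matrix. With $\Lambda=\lambda+c\nu$, its determinant is
\begin{equation}\label{det}
\begin{aligned}
&(\Lambda+1-s_0\hat J(\nu))(\Lambda+\e\gamma)+\e&&\text{for (\ref{A})},\\
&(\Lambda+1)(\Lambda+\e+\e\theta S_0)-s_0\hat J(\nu)(\Lambda+\e)
&&\text{for (\ref{D})},
\end{aligned}
\end{equation}
where $S_0>0$ is the resting firing rate. If $\Re\lambda\ge0$ and
$0\le\Re\nu\le2\eta$, then $\Re\Lambda\ge0$, and $s_0|\hat J(\nu)|<1+\Re\Lambda$
by (\ref{strip}). So neither determinant vanishes. For the first, divide by
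$\Lambda+\e\gamma$, if this is not zero, and take real parts. For the second,
compare moduli.

Since $\cL-\cL_0$ is relatively compact, $\lambda-\cL$ is Fredholm of index zero
for $\Re\lambda\ge0$. The main step is the following.

\begin{lemma}\label{spec}
For large $n$, the only eigenvalue of $\cL$ with $\Re\lambda\ge0$ is $\lambda=0$,
and it is algebraically simple.
\end{lemma}

\begin{proof}
Let $\Re\lambda\ge0$ and $\xi\in\mathbb C$, and consider an $H^1$ solution of
$(\lambda-\cL)(p,w)=\xi(u',v')$. That is,
\begin{equation}\label{ev}
Lp=-\lambda p-\cN w+\xi u',\qquad cw'+(\lambda-\e G_v)w=\e G_up+\xi v' .
\end{equation}
By (\ref{lead}), $(\lambda-\cL_0)(p,w)$ is bounded and $O(e^{2\eta z})$. Convolve
this with $K$, and apply Wiener's lemma (stated in Appendix B) on the strip
$0\le\Re\nu\le2\eta$. It shows that $|p|_*$ and $|w|_*$ are finite. Since
$G_v\le0$, $|u'|_*\le C$ and $|v'|_*\le C\e$, we get
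\begin{equation}\label{pw}
|w|_*\le C\e(|p|_*+|\xi|),\qquad
p=K^\lambda*\bigl(J*(sp)-\cN w+\xi u'\bigr),
\end{equation}
where $K^\lambda=Ke^{-\lambda z/c}$. The integral
$\int|K^\lambda*J|e^{-2\eta z}dz$ tends to zero as $|\lambda|\to\infty$,
uniformly in $c$, as one sees by approximating $J$ by smooth functions. Taking
$\xi=0$, we conclude that the eigenvalues with $\Re\lambda\ge0$ are bounded
independently of $n$.

Suppose that the lemma is false along a subsequence. Subtract a multiple of
$(u',v')$ from an eigenfunction or a generalized eigenfunction. This gives
solutions of (\ref{ev}) with
\[
p(Z_1)=0,\qquad|p|_*+|\xi|=1,\qquad\lambda\to\lambda_\infty,\qquad
\xi\to\xi_\infty .
\]
At each front or back, $P=|\phi'|$ is a positive solution of $P=T(s_\infty P)$,
where $s_\infty=F_u(\phi,V)$. We write $L_\infty$ for the limit of $L$ there.

\emph{The first front.} Here $p$ has a local limit $p_\infty$ with
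$p_\infty(0)=0$, $|p_\infty|_*\le1$ and
$L_\infty p_\infty=-\lambda_\infty p_\infty+\xi_\infty P$. Also $|P|_*<\infty$.
If $\lambda_\infty\ne0$, Lemma \ref{mp}(iv) shows that
$p_\infty=\xi_\infty P/\lambda_\infty$, and so $\xi_\infty=0$. If
$\lambda_\infty=0$ and $\xi_\infty\ne0$, then $y=\Re(p_\infty/\xi_\infty)$
satisfies $y=T(s_\infty y)+K*P$ and $y(0)=0$. Thus $y$ is negative somewhere, and
Lemma \ref{mp}(iii) makes $-y$ a positive multiple of $P$, which is impossible.
So $\xi_\infty=0$ in every case, and then $p_\infty=0$ by Lemma \ref{mp}(iv).

\emph{Choice of another front or back.} Now $|p|_*\to1$, and
$|p|\le T(s|p|)+o(1)e^{2\eta z}$ by (\ref{pw}). By (\ref{contr}) and Lemma
\ref{cycle}(c), $e^{-2\eta z}|p|\ge1/C$ at a point within $R_0$ of some $Z_j$ or
$B_j$. Call that point $Z$. It is not $Z_1$, so $Z\ge1/\delta$. Move $Z$ to the
origin and multiply $(p,w,\xi)$ by $e^{-2\eta Z}$. Then
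\[
|p|\le Ce^{2\eta z},\qquad|w|\le C\e e^{2\eta z},\qquad
|\xi u'|+\e^{-1}|\xi v'|\le C\min(e^{2\eta z},e^{-2\eta/\delta}).
\]
The last bound is $o(\e)\omega$. A local limit of $p$ is not zero, so Lemma
\ref{mp}(iv) shows that $\lambda\to0$ and that the limit is a multiple of $P$.
Let $\iota=1$ at a front and $\iota=-1$ at a back. After multiplication by
bounded constants we have $p(0)=\iota u'(0)$ and $p\to P$.

We use repeatedly the fact that a sequence which is $O(e^{2\eta z})$, and tends
to zero locally uniformly, is $o(1)\omega$. For instance $p=P+o(1)\omega$. Let
$G_-=G(\phi(-\infty),V)$. By dominated convergence in (\ref{ev}),
\[
cw/\e\to\int_{-\infty}^zG_u(\phi,V)P=\iota\bigl(G(\phi,V)-G_-\bigr).
\]
Consequently
\begin{equation}\label{cancel}
(v'-\iota w)/\e\to G_-/c\qquad\text{locally uniformly}.
\end{equation}
Write $\lambda=|\lambda|e^{2i\psi}$ with $|\psi|\le\pi/4$, and set
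\[
y=\frac{\Re\bigl(e^{-i\psi}(\iota u'-p)\bigr)}{\e+|\lambda|},\qquad
a=\frac\e{\e+|\lambda|},\qquad a_2=\frac{|\lambda|\cos\psi}{\e+|\lambda|}.
\]
Then $y(0)=0$, $a\ge\e$, and $a+a_2\ge1/\sqrt2$. From (\ref{der}) and (\ref{ev}),
\begin{equation}\label{Ly}
Ly=a_2P-\frac{\iota a}\e\Re\bigl(e^{-i\psi}\cN(v'-\iota w)\bigr)+o(1)\omega .
\end{equation}

\emph{The case of a back.} Here $G_->0$. By (\ref{bk}), (\ref{cancel}) and
(\ref{Ly}),
\[
Ly\ge a_2P+a/C-o(1)\omega\qquad\text{on }[z_*,\infty).
\]
Also $y\ge0$ on $[z_*-R,z_*]$, where $-u'\ge\e/C$ and $p=O(e^{-2\eta R})$. Lemma
\ref{key}(b), with $\rho=o(1)$, gives $\int_{-1}^0Ly\le o(1)$. So $a+a_2\to0$, a
contradiction.

\emph{The case of a front.} Here $G_-=0$, and $|v'|\le C\e(\delta+e^{2\eta z})$
for $z\ge-4R$ by (\ref{H}). So (\ref{cancel}) and (\ref{Ly}) give
\[
Ly\ge a_2P-Ca\delta-o(1)\omega\qquad\text{on }[-R,\infty).
\]
This front is not the first. Lemma \ref{cycle}(d) and the inequality
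$\dot X_*>0$ in (\ref{Ik}) therefore give $u'\ge\e/C$ on $[-2R,-R]$. Thus
$y\ge a/C$ there. Lemma \ref{ahead} shows that $a+a_2\to0$, again a
contradiction.
\end{proof}

To complete the proof, fix $\e$ and the pulse. Write $\cL=\cL_1+\mathcal J$,
where $\mathcal J(p,w)=(J*(F_up+F_vw),0)$. The operator $\cL_1$ is $-c\partial_z$
plus a matrix. This matrix is constant and stable for (\ref{A}), and is bounded
and triangular with diagonal entries at most $-\e$ for (\ref{D}). So
$(\lambda-\cL_1)^{-1}$ is bounded on $\Re\lambda\ge0$. If $J$ is smooth with
compact support, then $\mathcal J$ maps $L^2$ to $H^1$, and
$(\lambda-\cL_1)^{-1}\mathcal J=O(|\lambda|^{-1})$. By approximation in $L^1$,
this product tends to zero as $|\lambda|\to\infty$ for our $J$ too.

Together with Lemma \ref{spec}, this shows that on the spectral complement of
$(u',v')$ the resolvent of $\cL$ exists and is bounded on $\Re\lambda\ge0$. The
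Gearhart--Pr\"uss theorem \cite{pruss} states that a $C_0$ semigroup on a Hilbert
space whose generator has this property decays exponentially. The decay holds
also in the graph norm, which is that of $H^1\times H^1$.

We finally use the principle of linearized stability for waves (see \cite{s07}
and \cite[Chapter 4]{kp}). It applies to a semilinear equation with a $C^2$
nonlinearity and a $C^2$ curve of equilibria. If the linearized semigroup at one
of them decays exponentially on an invariant complement of the tangent line, then
every nearby solution converges exponentially to a point of the curve. Since $S$
is $C^3$, these hypotheses hold in $H^1\times H^1$ for the translates of the
pulse. Theorem \ref{t2} follows.

\subsection{Chaotic waves}

Fix $\e$ and $\theta$. The estimates in Section 3 are uniform over all words. The
gaps $Z_{j+1}-Z_j$ lie between two positive constants. Moreover
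$|u-\ell|+|u'|$, $v'(Z_{j+1})$ and $v(Z_j')-v_0$ have uniform positive lower
bounds, and so does $|v-v_0|+|v'|$ on $[Z_j',Z_{j+1}]$. Hence spikes and
itineraries are preserved under $C^1_{loc}$ limits of our pulses.

For each $i$ choose a pulse whose itinerary contains every word of length $i$.
Pass, once and for all, to a subsequence along which the speeds converge to some
$c$. Let $\mathcal X$ be the set of all limits of translates of these pulses, as
$i\to\infty$, in which one of the points $Z_j$ is at the origin and the number of
spikes on each side of it tends to infinity. The pulses are bounded in $C^2$, so
$\mathcal X$ is a compact set of solutions of (\ref{tw}) with speed $c$.

Every finite block of a given sequence in $\{1,\dots,m\}^{\mathbb Z}$ occurs in
the $i$th pulse for all large $i$. So the itinerary maps $\mathcal X$
continuously onto $\{1,\dots,m\}^{\mathbb Z}$. Translation to the next spike is a
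homeomorphism of $\mathcal X$, and it induces the shift on itineraries. Its
entropy is therefore at least $\log m$. Since the return times are bounded,
Theorem \ref{t3} follows.

\section{Discussion}

\subsection{Complex eigenvalues in the depression model}

The distinction drawn between the two models in \cite{hastings} rests on a remark
that the spatial eigenvalues of (\ref{D}) are real for every $\e$. They are real
when the other parameters are fixed and $\e/c$ is small, but not in general. In
the second line of (\ref{det}) put $\lambda=0$ and $c\nu=\delta\zeta$. Since
$s_0=1-\mu\delta$ and $\e\theta S_0=\delta^2(1+o(1))$, the determinant becomes
\[
\delta^2\bigl(\zeta^2+\mu\zeta+1+o(1)\bigr),
\]
which has complex roots when $0<\mu<2$. The first line gives the same expression.
There is no conflict with Hastings' theorem for small $\e$, since fixing $\theta$
and letting $\e\to0$ sends $\mu$ to infinity. Remark \ref{rem} shows that a
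moderate change of threshold in Faye's example reaches the oscillatory range.

\subsection{The position of the back}

In \cite{faye} the back must leave the right branch at its knee, $V=V^*$, and in
\cite{fs} it must leave before the knee. We never have to decide which occurs.
For existence, the back is wherever the fixed point puts it. For stability we use
only the signs in (\ref{bk}). These hold in both cases, and also in the
borderline case between them.

\subsection{What is not proved}

Our results concern fast waves when the rest state is within $O(\sqrt\e)$ of the
knee. They say nothing about slow pulses, and the compactness arguments give no
numerical value for $\e_0$. The rate of decay and the size of the admissible
perturbations in Theorem \ref{t2} may deteriorate as $N$ grows. In particular, we
make no claim about the stability of the infinite trains in Theorem \ref{t3}. It
would be interesting to know whether they are stable, and whether $\e_0$ can be
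chosen independently of $m$.

\appendix

\section{Proofs of Lemmas \ref{mp}, \ref{energy} and \ref{slide}}

\subsection{Proof of Lemma \ref{mp}}

For (i), note that $sq\le(s_*\|q\|+\Gamma\sup_I(q/\omega))\omega$, and apply
(\ref{contr}).

For (ii), since $J$ is even and integrable there is a $d>0$ such that $K*J>0$ on
$(-d,\infty)$. So $y(z_0)=0$ implies that $y=0$ on $(-\infty,z_0+d]$. Repeating
this gives $y\equiv0$.

For (iii), apply (i) to $Q^+$ to see that $t=\max_IQ/P>0$. Then $y=tP-Q$
satisfies $y\ge T(sy)$ and $y^-\le Q^+$, and $y\ge0$ on $I$ with equality
somewhere. By (i), $y\ge0$ on $\R$, and by (ii), $y\equiv0$.

For (iv), let $g=J*(sp)$. Then $p=(Ke^{-\lambda z/c})*g$, so
\[
|p|\le K*|g|\le T(s|p|).
\]
By (iii), $|p|$ is a multiple of $P$ and both inequalities are equalities. The
first equality implies that $\Re\lambda=0$ and that $e^{\lambda z/c}g$, and hence
$e^{\lambda z/c}p$, has constant argument. The second then implies that
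$e^{\lambda x/c}$ is constant almost everywhere on $\{J>0\}$. This set has
positive measure, so $\lambda=0$, and $p$ has constant argument. \qed

\subsection{Proof of Lemma \ref{energy}}

The first assertion follows from $\phi=TF(\Pi_\sigma\phi,V)-\alpha V$ and
monotonicity. For the rest we use the multiplier of \cite{emc}; see \cite{bs} for
general identities of this kind. Let $g=F(\Pi_\sigma\phi,V)$ and
\[
E(z)=\int_0^\infty J(x)\Bigl\{\int_z^{z+x}g'(t)\bigl(g(t)-g(t-x)\bigr)dt
-\tfrac12\bigl(g(z+x)-g(z)\bigr)^2\Bigr\}dx .
\]
Differentiation gives $E'=g'(J*g-g)$. The function $E$ is bounded, and it tends
to zero at $\pm\infty$ if $g'$ does. Now $c\phi'=f_\sigma(\phi,V)+J*g-g$ and
$g=f_\sigma(\phi,V)+\phi+\alpha V$. Hence
\[
c\int_a^b\phi'g'\,dz=\int_{\phi(a)}^{\phi(b)}f_\sigma(u,V)\,du
+\Bigl[\tfrac12f_\sigma(\phi,V)^2+E\Bigr]_a^b .
\]
Since $\phi'g'\ge\phi'^2/C$, we have $\phi'\in L^2$. As $\phi'$ is uniformly
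continuous, it tends to zero at $\pm\infty$. So do $J*g-g$, $f_\sigma(\phi,V)$
and $E$. The lemma follows on letting $a\to-\infty$ and $b\to\infty$ along
suitable sequences. \qed

\subsection{Proof of Lemma \ref{slide}}

We use the sliding method \cite{bn}. Let $y_t=\psi(\cdot+t)-\phi$ for $t>0$.
Because $\Phi$ is nondecreasing in $z$, $y_t\ge T(s_ty_t)$, where $s_t$ is a
difference quotient of $\Phi$. If $z$ is very negative and $y_t(z)<0$, then both
$\psi(z+t)$ and $\phi(z)$ are near $a_-$. If $z$ is very positive, both are near
$a_+$. So there is a compact interval $I$, independent of $t$, outside which
$s_t\le s_*$ wherever $y_t<0$. By Lemma \ref{mp}(i) and (ii), if $y_t\ge0$ on
$I$, then $y_t>0$ on $\R$ or $y_t\equiv0$.

Lemma \ref{mp}(ii) also gives $\phi<a_+$, so $y_t>0$ on $I$ for large $t$. As $t$
decreases this persists, unless $y_t\equiv0$ for some $t>0$. This proves the
alternative. If $\psi=\phi$ the second case is impossible, since $\phi$ is not
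periodic. Dividing by $t$ and letting $t\to0$ then gives $\phi'\ge0$ and
$\phi'\ge C^{-1}T\phi'$. So $\phi'>0$ by Lemma \ref{mp}(ii). \qed

\section{Proofs of Lemmas \ref{red} and \ref{orbit}}

\subsection{Proof of Lemma \ref{red}}

We use Wiener's lemma in its weighted form \cite{grs}. Let $a\le0\le b$, and let
$k$ be a scalar or matrix kernel with $\int|k|(e^{-az}+e^{-bz})\,dz<\infty$. If
$1-\hat k(\nu)$ is invertible for $a\le\Re\nu\le b$, then $1-k*$ has an inverse
$1+k_1*$, with $k_1$ in the same class.

Let $g=r-u-\alpha v$. The first equation of (\ref{input}) can be written
\[
cu'-J_1*u'=J*g+\alpha J_1*v' .
\]
By (\ref{strip}), $\Re(c-\hat J_1)\ge c_1/2$ for $|\Re\nu|\le4\eta$. Hence
\begin{equation}\label{conv}
cu'=Q*g+Q_1*v',
\end{equation}
where $\int(|Q|+|Q_1|)e^{4\eta|z|}dz\le C$ for $c\in[c_1,c_2]$. Also $\int Q=1$,
because $\hat J_1(0)=0$.

Take the given point to be $z=0$. Let $f$, $f_u$ and $G$ denote values at this
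point, let $D=e^{-2\eta d}$, and let
\[
m_u=\sup e^{-2\eta|z|}|u'(z)|,\qquad m_v=\sup e^{-2\eta|z|}|v'(z)| .
\]
Then $|u(z)-u(0)|\le Cm_ue^{2\eta|z|}$, and similarly for $v$. The function $g$
is bounded, and equals $f(u(z),v(z))$ for $|z|<d$, where the $u$-derivative of
the nonlinearity is $O(\kappa)$. Thus for all $z$,
\[
|g(z)-f|\le C(\kappa m_u+m_v+D)e^{2\eta|z|}.
\]
From (\ref{conv}) and the equation for $v$,
\[
m_u\le C(|f|+\kappa m_u+m_v+D),\qquad m_v\le C\e(|G|+m_u+m_v).
\]
For small $\kappa$ and $\e$ these give $m_u\le C(|f|+\e|G|+D)$ and
$m_v\le C\e(|G|+m_u)$. Taylor's formula gives the sharper bound
\[
|g(z)-f|\le C(|f_u|m_u+m_u^2+m_v+D)e^{4\eta|z|}.
\]
Insert this in (\ref{conv}) at $z=0$. Since $|f|+|f_u|\le C(|u|+|v|)$, the result
is (\ref{ode}). \qed

\subsection{Proof of Lemma \ref{orbit}}

Where $X<0$, the function $W=X^2$ satisfies
\[
dW/dY=2(W+\mu\sqrt W-Y).
\]
Two different solutions separate at least like $e^{2Y}$ as $Y$ increases, which
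gives uniqueness. For $Y\ge Y_1$, with $Y_1$ large, the slope exceeds $1$ on the
line $W=Y$ and is negative on $W=Y/2$. So solutions remain between these lines as
$Y$ decreases to $Y_1$. Letting the starting value of $Y$ tend to infinity, we
obtain a solution with $Y/2\le W\le Y$ on $[Y_1,\infty)$. Since
$\dot Y=-\sqrt W$, it exists for all negative $\tau$.

Let $H=e^{-2Y}(Y-X^2+\frac12)$, the familiar first integral for $\mu=0$
\cite{ks}. Along solutions, $\dot H=2\mu X^2e^{-2Y}\ge0$. On our solution $H>0$,
and the sets $\{H\ge H_0\}$ with $H_0>0$ are compact. By LaSalle's principle the
solution tends to the origin, which is a focus because $\mu<2$. The statements
about zeros follow from $\dot Y=X$ and the fact that $\dot X=-Y$ when $X=0$. \qed

\begin{thebibliography}{99}

\bibitem{bs} B. Bakker and A. Scheel, Spatial Hamiltonian identities for
nonlocally coupled systems, Forum Math. Sigma 6 (2018), e22.

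\bibitem{bn} H. Berestycki and L. Nirenberg, On the method of moving planes and
the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{br} P. C. Bressloff, Weakly interacting pulses in synaptically coupled
neural media, SIAM J. Appl. Math. 66 (2005), 57--81.

\bibitem{crs} P. Carter, B. de Rijk and B. Sandstede, Stability of traveling
pulses with oscillatory tails in the FitzHugh--Nagumo system, J. Nonlinear Sci.
26 (2016), 1369--1444.

\bibitem{cs} P. Carter and B. Sandstede, Fast pulses with oscillatory tails in
the FitzHugh--Nagumo system, SIAM J. Math. Anal. 47 (2015), 3393--3441.

\bibitem{dyson1} A. Dyson, Existence and uniqueness of traveling fronts in
lateral inhibition neural fields with sigmoidal firing rates, arXiv:1810.05142.

\bibitem{dyson2} A. Dyson, Existence and uniqueness of fast traveling pulses in
singularly perturbed nonlocal neural fields with Heaviside nonlinearities: a
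complete proof, arXiv:2511.17328.

\bibitem{emc} G. B. Ermentrout and J. B. McLeod, Existence and uniqueness of
travelling waves for a neural network, Proc. Roy. Soc. Edinburgh Sect. A 123
(1993), 461--478.

\bibitem{eff} J. W. Evans, N. Fenichel and J. A. Feroe, Double impulse solutions
in nerve axon equations, SIAM J. Appl. Math. 42 (1982), 219--234.

\bibitem{faye} G. Faye, Existence and stability of traveling pulses in a neural
field equation with synaptic depression, SIAM J. Appl. Dyn. Syst. 12 (2013),
2032--2067.

\bibitem{fs} G. Faye and A. Scheel, Existence of pulses in excitable media with
nonlocal coupling, Adv. Math. 270 (2015), 400--456.

\bibitem{grs} I. Gelfand, D. Raikov and G. Shilov, Commutative Normed Rings,
Chelsea, New York, 1964.

\bibitem{h82} S. P. Hastings, Single and multiple pulse waves for the
FitzHugh--Nagumo equations, SIAM J. Appl. Math. 42 (1982), 247--260.

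\bibitem{hastings} S. P. Hastings, Existence of travelling pulses in a neural
model, arXiv:1503.04057.

\bibitem{kp} T. Kapitula and K. Promislow, Spectral and Dynamical Stability of
Nonlinear Waves, Springer, New York, 2013.

\bibitem{kb} Z. P. Kilpatrick and P. C. Bressloff, Effects of synaptic depression
and adaptation on spatiotemporal dynamics of an excitatory neuronal network,
Physica D 239 (2010), 547--560.

\bibitem{ks} M. Krupa and P. Szmolyan, Extending geometric singular perturbation
theory to nonhyperbolic points---fold and canard points in two dimensions, SIAM
J. Math. Anal. 33 (2001), 286--314.

\bibitem{pe} D. J. Pinto and G. B. Ermentrout, Spatially structured activity in
synaptically coupled neuronal networks: I. Traveling fronts and pulses, SIAM J.
Appl. Math. 62 (2001), 206--225.

\bibitem{pjw} D. J. Pinto, R. K. Jackson and C. E. Wayne, Existence and stability
of traveling pulses in a continuous neuronal network, SIAM J. Appl. Dyn. Syst. 4
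(2005), 954--984.

\bibitem{pruss} J. Pr\"uss, On the spectrum of $C_0$-semigroups, Trans. Amer.
Math. Soc. 284 (1984), 847--857.

\bibitem{s98} B. Sandstede, Stability of multiple-pulse solutions, Trans. Amer.
Math. Soc. 350 (1998), 429--472.

\bibitem{s07} B. Sandstede, Evans functions and nonlinear stability of traveling
waves in neuronal network models, Internat. J. Bifur. Chaos 17 (2007),
2693--2704.

\bibitem{ts} W. C. Troy and V. Shusterman, Patterns and features of families of
traveling waves in large-scale neuronal networks, SIAM J. Appl. Dyn. Syst. 6
(2007), 263--292.

\bibitem{ym} E. Yanagida and K. Maginu, Stability of double-pulse solutions in
nerve axon equations, SIAM J. Appl. Math. 49 (1989), 1158--1173.

\end{thebibliography}
\end{document}
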